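\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The exact threshold in the uniform DKW inequality]{The exact threshold in the uniform Dvoretzky-Kiefer-Wolfowitz inequality for general classes}
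\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a class of functions with subexponential increments and bounded densities. Bartl and Mendelson proved that, with probability at least $1-2\exp(-c\Delta m)$,
\[ \sup_{h\in\cH}\sup_{t\in\R}\left|\P(h(X)\leq t)-\frac1m\sum_{i=1}^m 1_{(-\infty,t]}(h(X_i))\right|\leq\sqrt\Delta, \]
provided that $\Delta m\gtrsim\gamma_1(\cH)\log^2(em/\gamma_1(\cH))$. We replace this restriction by a weaker one that is optimal, up to constants, for every geometry of the class and every sample size. We do the same for tails of order $\exp(-t^\alpha)$, for every $0<\alpha\leq2$.

We also find the best restriction that involves only $\gamma_1$. For general classes the factor $\log^2$ is necessary. For marginals of a subexponential random vector it improves to $\log^{3/2}$, for marginals of a subgaussian vector to $\log$, and both exponents are sharp.
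\end{abstract}

\maketitle

\section{Introduction}

The Dvoretzky-Kiefer-Wolfowitz (DKW) inequality quantifies how well an independent sample reproduces a distribution on the line. If $F$ is a distribution function and $F_m$ is its empirical version based on $m$ observations, it reads as follows.

\begin{theorem}[\cite{DKW,Massart}]
For every $\Delta>0$, $\ \P(\|F_m-F\|_{L_\infty}>\sqrt\Delta)\leq2\exp(-2\Delta m)$.
\end{theorem}

Our subject is the version in which one sample has to serve many random variables. Let $X,X_1,\dots,X_m$ be independent points of a probability space $(\mathcal X,\mu)$, each with law $\mu$, and let $\cH$ be a countable class of real functions on $\mathcal X$. Write $\P_m$ for the empirical measure, $F_h(t)=\P(h(X)\leq t)$, $F_{m,h}(t)=\P_m(h(X)\leq t)$, and
\[ Z_m(\cH)=\sup_{h\in\cH}\|F_{m,h}-F_h\|_{L_\infty}. \]

\begin{tcolorbox}
\begin{question}\label{qu:main}
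Given the geometry of $\cH$ and the sample size $m$, what is the smallest threshold above which every $\Delta$ satisfies
\begin{equation}\label{eq:dkw}
\P\left(Z_m(\cH)\leq\sqrt\Delta\right)\geq1-\exp(-\Delta m)\,?
\end{equation}
\end{question}
\end{tcolorbox}

\subsection{What is known}

For the class of all linear functionals on $\R^d$, VC-theory gives a threshold of order $d/m$, see \cite{BMstructure}. Arbitrary sets of gaussian marginals were treated by Bartl and Mendelson in \cite{BMgauss}, and general classes in \cite{BM}. The setting of \cite{BM} is the case $\alpha=1$ of the following.

\begin{assumption}\label{ass}
Let $0<\alpha\leq2$ and $L,D\geq1$. For $h\in\cH$, the variable $h(X)$ is centred, has variance one, and has a density bounded by $D$. Every nonzero $g=h-h'$ with $h,h'\in\cH\cup\{0\}$ satisfies
\begin{equation}\label{eq:tail}
\P\left(|g(X)|\geq tL\|g\|_{L_2}\right)\leq2\exp(-t^\alpha)\qquad\text{for all }t>0.
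\end{equation}
\end{assumption}

Throughout, $T$ is a nonempty countable subset of the unit sphere of a Hilbert space, for example $\cH\subset L_2(\mu)$, and $\dd$ is the distance in that space.

\begin{definition}
A sequence of nonempty sets $T_s\subset T$ is \emph{admissible} if $|T_0|=1$ and $|T_s|\leq2^{2^s}$. For a nonnegative function $\Phi$ of two variables, put
\[ \gamma_\Phi(T)=\inf_{(T_s)\text{ admissible}}\ \sup_{t\in T}\sum_{s\geq0}\Phi\big(2^s,\dd(t,T_s)\big). \]
The choice $\Phi(n,r)=n^{1/\alpha}r$ gives \emph{Talagrand's functional} $\gamma_\alpha(T)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.10]{BM}}]\label{thm:BM}
Let Assumption \ref{ass} hold with $\alpha=1$, and let $1\leq\gamma_1(\cH)\leq m$. Then $\P(Z_m(\cH)>\sqrt\Delta)\leq2\exp(-c_2(L,D)\Delta m)$ whenever
\[ \Delta\geq c_1(L,D)\,\frac{\gamma_1(\cH)}m\log^2\left(\frac{em}{\gamma_1(\cH)}\right). \]
\end{theorem}

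To our knowledge this is the best available estimate for general classes. The Sudakov-type lower bound of \cite{BMgauss,BM} matches it only up to logarithmic factors. It does not decide whether the logarithm is needed, or what the true threshold is.

\subsection{The threshold for a general class}

For $r,\eps>0$ and $\kappa\geq0$ set
\[ \ell(r)=\log\left(e+\frac1r\right),\qquad\rho_\kappa(r)=r\,\ell^\kappa(r),\qquad r_\eps=\frac{\eps}{\ell^{1/\alpha}(\eps)}, \]
and let $\rho_\kappa(0)=0$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$.

\begin{definition}
Let $\Gamma_\kappa=\gamma_\Phi$ for $\Phi(n,r)=\sqrt{n\rho_\kappa(r)}$, and put
\[ \Gamma_\kappa(T,r)=\sup\left\{\Gamma_\kappa(S):S\subset T\text{ is finite and $r$-separated}\right\}. \]
For $\alpha=1$, define
\[ \Delta_m(T)=\inf\left\{\Delta>0:\ \Delta m\geq1+\gamma_1(T)+\Gamma_1^2\big(T,r_{\sqrt\Delta}\big)\right\}. \]
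\end{definition}

We call a class $\{h_t:t\in T\}$ a \emph{copy} of $T$ if $\frac12\dd(t,t')\leq\|h_t-h_{t'}\|_{L_2}\leq2\dd(t,t')$ for all $t,t'\in T$. In particular, $\cH$ is a copy of itself. Our main result answers Question \ref{qu:main}.

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
Let $\alpha=1$. The following hold for every $T$ and every $m\geq1$.
\begin{enumerate}[(a)]
\item If $\cH$ is a copy of $T$ that satisfies Assumption \ref{ass}, then \eqref{eq:dkw} holds for all
\[ \Delta\geq c_1(L,D)\,\Delta_m(T). \]
\item Some copy $\cH$ of $T$ satisfies Assumption \ref{ass} with absolute constants $L,D$ and, with probability at least $0.9$,
\[ Z_m(\cH)\geq c_2\min\left\{1,\sqrt{\Delta_m(T)}\right\}. \]
Here $c_2>0$ is an absolute constant.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

\begin{remark}
If $1\leq\gamma_1(T)\leq m$, Lemma \ref{lem:separated} below gives
\[ \frac{\gamma_1(T)}m\leq\Delta_m(T)\leq c\,\frac{\gamma_1(T)}m\log^2\left(\frac{em}{\gamma_1(T)}\right), \]
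so part (a) contains Theorem \ref{thm:BM}. Often the logarithm disappears. Suppose that for some $n\geq1$ and all $\delta\leq2$, the set $T$ can be covered by $\exp(n\delta^{-p})$ balls of radius $\delta$. If $p<1$, using nets as admissible sequences shows that $\Delta_m(T)\leq c(p)n/m$.
\end{remark}

\subsection{The logarithmic factor and linear functionals}

One might hope that $\Delta\geq c\gamma_1(\cH)/m$ always suffices. This is false, and the correct power of the logarithm depends on where \eqref{eq:tail} is assumed. We distinguish two cases.
\begin{enumerate}[$\cdot$]
\item The \emph{general case}: Assumption \ref{ass} holds. Set $\kappa=\frac1\alpha$.
\item The \emph{linear case}: in addition, \eqref{eq:tail} holds for every nonzero $g\in\operatorname{span}(\cH)$. Set $\kappa=\frac1\alpha-\frac12$.
\end{enumerate}
The linear case contains the principal example of \cite{BM}, the class $\cH_A=\{\inr{\cdot,x}:x\in A\}$. Here $A\subset S^{d-1}$, and $X$ is an isotropic random vector whose one-dimensional marginals all satisfy the tail and density bounds.

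\begin{tcolorbox}
\begin{theorem}\label{thm:log}
Let $1\leq\alpha\leq2$ and $1\leq\gamma\leq m$. In each of the two cases, put
\[ \Delta_0=\frac\gamma m\log^{1+\kappa}\left(\frac{em}\gamma\right). \]
\begin{enumerate}[(a)]
\item If $\gamma_1(\cH)\leq\gamma$, then \eqref{eq:dkw} holds for all $\Delta\geq c_1(\alpha,L,D)\Delta_0$.
\item If $m\geq c_2(\alpha)\gamma$, there are $d$, an isotropic vector $X$ in $\R^d$, and a finite set $A\subset S^{d-1}$ with $\gamma_1(A)\leq\gamma$, for which
\[ \P\left(Z_m(\cH_A)\geq c_3(\alpha)\sqrt{\Delta_0}\right)\geq0.9. \]
The class $\cH_A$ belongs to the case in question, with $L,D$ depending only on $\alpha$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Thus the exponent $2$ in Theorem \ref{thm:BM} cannot be lowered for general classes. For marginals with bounded densities, the sharp exponent is $3/2$ if the vector is subexponential and $1$ if it is subgaussian.

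\subsection{Beyond subexponential tails}

It is shown in \cite{BM} that $\gamma_1$ need not control $Z_m$ when the tails are heavier than exponential. For $\alpha<1$ a uniform DKW inequality nevertheless holds, with a different parameter. Set
\[ \bar\alpha=\max\{\alpha,1\},\qquad\theta(x)=\min\{x,x^{\alpha/\bar\alpha}\},\qquad\Psi_\eps(n,r)=\theta\left(\frac{n^{1/\alpha}r}\eps\right), \]
and
\[ \Lambda(T,\eps)=\sup\left\{\gamma_{\Psi_\eps}(B)^{\bar\alpha}:B\subset T\text{ is finite and }\operatorname{diam}(B)\leq2r_\eps\right\}. \]
When $\alpha\geq1$, the quantity in the supremum is simply $(\gamma_\alpha(B)/\eps)^\alpha$. Let $\eps_m(T)$ be the infimum of all $\eps\in[m^{-1/2},1]$ for which
\begin{equation}\label{eq:conditions}
\Gamma_{1/\alpha}(T,r_\eps)\leq\eps\sqrt m\qquad\text{and}\qquad\Lambda(T,\eps)\leq\eps m,
\end{equation}
with $\eps_m(T)=1$ if there is none.

\begin{tcolorbox}
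\begin{theorem}\label{thm:alpha}
Let $0<\alpha\leq2$. The following hold for every $T$ and every $m\geq1$.
\begin{enumerate}[(a)]
\item If $\cH$ is a copy of $T$ that satisfies Assumption \ref{ass}, then \eqref{eq:dkw} holds for all $\Delta\geq c_1(\alpha,L,D)\,\eps_m^2(T)$.
\item Some copy $\cH$ of $T$ satisfies Assumption \ref{ass} with $L,D$ depending only on $\alpha$, and $Z_m(\cH)\geq c_2(\alpha)\,\eps_m(T)$ with probability at least $0.9$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Theorem \ref{thm:main} is a special case, because $\eps_m^2(T)$ is equivalent to $\min\{1,\Delta_m(T)\}$ when $\alpha=1$ (Lemma \ref{lem:equivalent}).

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:alpha} describe the worst class with a given geometry. A particular class may behave better. In the linear case we determine the optimal restriction in terms of $\gamma_1$, but we do not claim an exact threshold for each set $A$.
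\end{remark}

\subsection{Related work, organization, and notation}

\emph{Related work:}
The closest articles are \cite{BMgauss,BM}. From them we take the chaining of level sets, the perturbation inequality \eqref{eq:perturbation}, and the idea of forcing a deviation by selecting one of many independent perturbations. Chaining with respect to the square root of a distance appears in the central limit theorem of Kuelbs, Kurtz and Zinn \cite{KKZ} and in the hemisphere process of Bilyk and Lacey \cite{BL}. Bounds that combine a net with a local complexity are familiar from hyperplane tessellations \cite{OR,DMS}. Separated subsets and truncated links are used in \cite{BMmarginals} to control the Wasserstein distance. Our trees come from Talagrand's work on majorizing measures \cite{T92,Tbook}, see also \cite{BDOS}. For extremal processes under increment conditions, see \cite{T90}.

\emph{Organization:}
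Section \ref{sec:overview} outlines the arguments. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. The appendix contains the construction of trees.

\emph{Notation:}
We write $a\lesssim b$ if $a\leq cb$, and $a\sim b$ if also $b\lesssim a$. The positive constants $c,c_0,c_1,\dots$ may depend on $\alpha$, and in the upper bounds on $L$ and $D$. We write $h$ for $h(X)$ inside probabilities. The $i$-th independent copy of a random object $\xi$ is $\xi^{(i)}$, and $\|b\|_\alpha=(\sum_i|b_i|^\alpha)^{1/\alpha}$ for a vector $b$.

\section{Overview of the proofs}\label{sec:overview}

By the bounded differences inequality, it is enough to estimate $\E Z_m(\cH)$. Fix an accuracy $\eps$ and a maximal $r_\eps$-separated set $S\subset\cH$.

\vspace{0.5em}\noindent
\emph{Step 1:} The net. The level sets $\{h\leq t\}$ of a class of diameter $\delta$ can be split into few groups, within which symmetric differences have measure $\lesssim\rho_\kappa(\delta)$. Chaining then bounds $\E Z_m(S)$ in terms of $\Gamma_\kappa(S)/\sqrt m$.

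\vspace{0.5em}\noindent
\emph{Step 2:} From the net to the class. Replacing $h$ by its nearest point in $S$ changes all but about $\eps m+\log|S|+\Lambda(T,\eps)$ of the values $h(X_i)$ by $O(\eps)$. Since the densities are bounded, such changes are harmless.

\vspace{0.5em}\noindent
\emph{Step 3:} Optimality. If one of the conditions in \eqref{eq:conditions} fails, $T$ contains a large, well-separated tree. We attach independent random variables to its vertices and, given the sample, walk down the tree so as to make $h(X_i)$ positive too often.

\subsection{Comparison with \cite{BM}}

The factor $\log^2$ in Theorem \ref{thm:BM} has two sources. One logarithm counts the scales in a Cauchy-Schwarz inequality, which the functional $\Gamma_\kappa$ avoids. The other comes from the estimate on symmetric differences. In the linear case we gain a square root there, because on a fixed rare event the class can be atypically large only in a few directions.

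The end of the chain in \cite{BM} also loses a logarithm, through a union bound over subsets of coordinates. We remove that loss by truncating the links and by keeping only those along which the distance halves.

\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{Preliminaries}

Since $\ell(r)\leq\ell(\nu r)\leq\ell(r)\log(e/\nu)$ for $0<\nu\leq1$, we have
\begin{equation}\label{eq:rho}
\nu\rho_\kappa(r)\leq\rho_\kappa(\nu r)\lesssim\sqrt\nu\,\rho_\kappa(r),\qquad\ell(r_\eps)\sim\ell(\eps),\qquad\rho_{1/\alpha}(r_\eps)\sim\eps.
\end{equation}
Both $\Phi(n,r)=\sqrt{n\rho_\kappa(r)}$ and $\Phi=\Psi_\eps$ are nondecreasing in $n$. For some $0<a\leq b$ that depend only on $\alpha$, they satisfy
\begin{equation}\label{eq:Phi}
\Phi(\lambda n,\nu r)\lesssim\max\{\lambda^a,\lambda^b\}\,\nu^a\,\Phi(n,r)\qquad(\lambda\geq0,\ 0\leq\nu\leq1).
\end{equation}
The function $\theta$ is concave and increasing, and
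\begin{equation}\label{eq:Psi}
\Psi_\eps(n,r)\leq n^{1/\bar\alpha}(r/\eps)^{\alpha/\bar\alpha}.
\end{equation}
We also use that $\gamma_1(S)\leq2\gamma_1(T)$ for finite $S\subset T$. To see this, move each point of $T_s$ to its nearest point in $S$.

\begin{lemma}\label{lem:concentration}
Let every $F_h$, $h\in\cH$, be continuous. If $\sqrt\Delta\geq4\E Z_m(\cH)$, then \eqref{eq:dkw} holds. Moreover, $Z_m(\cH)\gtrsim\max\{\E Z_m(\cH),m^{-1/2}\}$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
Changing one observation changes $Z=Z_m(\cH)$ by at most $1/m$. The bounded differences inequality \cite[Theorem 6.2]{BLM} gives $\P(\pm(Z-\E Z)\geq u)\leq\exp(-2mu^2)$. This proves the first claim, and the second when $\E Z\geq3/\sqrt m$.

In the remaining case consider a single $h$. We always have $Z\geq1/(2m)$. At a median of $h$ we see that $Z\geq|B/m-1/2|$, where $B$ is binomial with parameters $m$ and $1/2$. The atoms of $B$ are at most $m^{-1/2}$, so $Z\geq1/(40\sqrt m)$ with probability at least $0.9$.
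\end{proof}

\begin{lemma}\label{lem:separated}
If $S\subset T$ is finite and $r$-separated, then
\[ \log|S|\lesssim1+\min\left\{\frac{\gamma_1(S)}r,\frac{\Gamma_\kappa^2(S)}{\rho_\kappa(r)}\right\}\qquad\text{and}\qquad\gamma_1(S)\leq\Gamma_\kappa^2(S)\lesssim\ell^{1+\kappa}(r)\gamma_1(S). \]
\end{lemma}

\begin{proof}
If $|S|>2$, take the largest $s$ with $2^{2^s}<|S|$. For any admissible sequence, some point of $S$ is at distance at least $r$ from $S_s$. This gives the first estimate. The inequality $\gamma_1(S)\leq\Gamma_\kappa^2(S)$ follows from $\rho_\kappa(\delta)\geq\delta$.

For the last one, take an optimal sequence for $\gamma_1(S)$ and a point $t\in S$. Every nonzero $\delta_s=\dd(t,S_s)$ lies in $[r,2]$. Group these indices $s$ according to the dyadic interval containing $\delta_s$. There are $\lesssim\ell(r)$ groups, and in each of them the sum of $\sqrt{2^s\delta_s}$ is at most a constant times its last term. By the Cauchy-Schwarz inequality, $(\sum_s\sqrt{2^s\delta_s})^2\lesssim\ell(r)\gamma_1(S)$. Finally, $\rho_\kappa(\delta_s)\leq\ell^\kappa(r)\delta_s$.
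\end{proof}

From here up to Proposition \ref{prop:upper}, $\cH$ is a finite copy of $T$ that satisfies Assumption \ref{ass}. We identify $h_t$ with $t$ and measure distances by $\dd$. After doubling $L$, \eqref{eq:tail} holds for $g=h-h'$ with $\dd(h,h')$ in place of $\|g\|_{L_2}$. In the linear case we take $T=\cH$.

The next lemma is responsible for the gain in the linear case.

\begin{lemma}\label{lem:rare}
In the linear case, let $B\subset\cH$ have diameter at most $\delta$. Let $n\geq2$ be an integer, let $\lambda\geq e^{-n}$, and let $E$ be an event with $\P(E)\leq\lambda$. Then $B$ can be partitioned into at most $(c\sqrt n)^n$ sets, on each of which
\[ \E(h-h')^21_E\lesssim\lambda\,\delta^2n^{2/\alpha-1}. \]
\end{lemma}

\begin{proof}
Diagonalize the quadratic form $g\mapsto\E g^21_E$ in an $L_2$-orthonormal basis $g_1,g_2,\dots$ of $\operatorname{span}(B)$, with eigenvalues $a_1\geq a_2\geq\cdots$. Let $k=\min\{n,\dim\operatorname{span}(B)\}$ and $Y=(g_1,\dots,g_k)$.

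By \eqref{eq:tail}, $\|\inr{Y,x}\|_{L_{2n}}\lesssim n^{1/\alpha}$ for $x\in S^{k-1}$. The norm $\|Y\|_2$ is at most twice the maximum of $\inr{Y,x}$ over a $\frac12$-net of cardinality at most $5^n$. Hence $(\E\|Y\|_2^{2n})^{1/n}\lesssim n^{2/\alpha}$, and H\"older's inequality gives
\[ a_1+\dots+a_k=\E\|Y\|_2^21_E\lesssim n^{2/\alpha}\lambda^{1-1/n}\leq e\lambda n^{2/\alpha}. \]
Therefore $a_1\lesssim\lambda n^{2/\alpha}$, while $a_i\lesssim\lambda n^{2/\alpha-1}$ for $i>k$.

By a volumetric estimate, $B$ splits into at most $(c\sqrt n)^n$ sets whose projections onto $\operatorname{span}(g_1,\dots,g_k)$ have diameter at most $\delta/\sqrt n$. Expanding $h-h'$ in the basis $(g_i)$ shows that these sets have the required property.
\end{proof}

For $B\subset\cH$ let $\mathcal C(B)=\{\{h\leq t\}:h\in B,\ t\in\R\}$.

\begin{lemma}\label{lem:level}
In both cases, if $B\subset\cH$ has diameter at most $\delta\in(0,4]$, then $\mathcal C(B)$ is a union of at most $\exp(c\ell^2(\delta))$ families, in each of which $\P(C\bigtriangleup C')\lesssim\rho_\kappa(\delta)$.
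\end{lemma}

\begin{proof}
By Chebyshev's inequality and the density bound, every set $\{h\leq t\}$ differs by measure at most $(D+1)\delta$ from one with $t\in\delta\mathbb Z\cap[-\delta^{-1/2},\delta^{-1/2}]$. This grid has at most $\exp(c\ell(\delta))$ points, so it is enough to treat a fixed $t$.

Let $n=\lceil\ell(\delta)\rceil$ and $\lambda_j=2^{-j}L\delta n^{1/\alpha}$. Put $J=0$ in the general case and $J=\lfloor\log_2\sqrt n\rfloor$ in the linear case. In both, $\lambda_J\sim\rho_\kappa(\delta)$ and $\lambda_J\geq\delta\geq e^{-n}$.

We build nested partitions $\mathcal P_0=\{B\},\mathcal P_1,\dots,\mathcal P_J$. For a cell $P\in\mathcal P_j$ choose $h_P\in P$ and set $E_P=\{|h_P-t|\leq\lambda_j\}$, so that $\P(E_P)\leq2D\lambda_j$. If $j<J$, split $P$ using Lemma \ref{lem:rare} with $E=E_P$ and $\lambda=2D\lambda_j$. On each of the resulting cells,
\begin{equation}\label{eq:cell}
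\E(h-h')^21_{E_P}\lesssim\lambda_j\lambda_J^2.
\end{equation}
Moreover $|\mathcal P_J|\leq(c\sqrt n)^{nJ}\leq\exp(c_1n^2)$.

Let $h,h'$ lie in one cell of $\mathcal P_J$. Let $h_j$ and $E_j$ be the function and the event attached to their common cell in $\mathcal P_j$. On $A=\{h\leq t\}\bigtriangleup\{h'\leq t\}$ the number $t$ lies between $h$ and $h'$. Consequently,
\[ \max\{|h-h_j|,|h'-h_j|\}>\lambda_j\qquad\text{on }A\setminus E_j. \]
By \eqref{eq:tail}, $\P(A\setminus E_0)\leq4e^{-n}\leq4\delta$. By \eqref{eq:cell} and Markov's inequality, $\P((A\cap E_j)\setminus E_{j+1})\lesssim\lambda_J^2/\lambda_j$ for $j<J$. Hence
\[ \P(A)\lesssim\delta+\sum_{j<J}\frac{\lambda_J^2}{\lambda_j}+\P(E_J)\lesssim\lambda_J.\qedhere \]
\end{proof}

\subsection{Chaining in the net}

Fix $\eps\in(0,\frac12]$, put $r=r_\eps$, and let $S$ be a maximal $r$-separated subset of $\cH$.

\begin{lemma}\label{lem:net}
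In both cases,
\[ \E Z_m(S)\lesssim\eps+\frac{1+\Gamma_\kappa(S)}{\sqrt m}+\frac{\log(e|S|/\eps)}m. \]
\end{lemma}

\begin{proof}
For each $h\in S$ and each multiple $u\in(0,1)$ of $\eps$, choose a set $\{h\leq t\}$ of measure $u$. These sets form a family $\mathcal C$ with $|\mathcal C|\leq|S|/\eps$. By monotonicity,
\[ Z_m(S)\leq\eps+\max_{C\in\mathcal C}|\P_m(C)-\P(C)|. \]
We use the chaining form of Bernstein's inequality \cite[Section 4.5]{Tbook}. For a finite family of sets, viewed as indicators in $L_2(\mu)$, it states that
\[ \E\max_{C\in\mathcal C}|\P_m(C)-\P(C)|\lesssim\frac{1+\gamma_2(\mathcal C)}{\sqrt m}+\frac{\log(e|\mathcal C|)}m. \]
The last numerator bounds, up to a constant, the $\gamma_1$-functional of $\mathcal C$ in $L_\infty$. It remains to show that $\gamma_2(\mathcal C)\lesssim1+\Gamma_\kappa(S)$.

Let $(S_s)$ be optimal for $\Gamma_\kappa(S)$. For every $g\in S_s$ and every integer $-1\leq j\leq2^{s/2}$, apply Lemma \ref{lem:level} to $\{h\in S:\dd(h,g)\leq2^{-j}\}$ with $\delta=2^{1-j}$. Select one element of $\mathcal C$ from each resulting family that meets $\mathcal C$. The selected sets form $\mathcal C_s\subset\mathcal C$, and $|\mathcal C_s|\leq\exp(c2^s)$.

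Given $\{h\leq t\}\in\mathcal C$, use the largest allowed $j$ with $2^{-j}\geq\dd(h,S_s)$. By \eqref{eq:rho}, the $L_2$-distance from $\{h\leq t\}$ to $\mathcal C_s$ is at most a constant times
\[ \sqrt{\rho_\kappa(\dd(h,S_s))}+\sqrt{\rho_\kappa\big(2^{-2^{s/2}}\big)}. \]
Multiplying by $2^{s/2}$ and summing gives at most $\Gamma_\kappa(S)+c$. A shift of the index by a constant makes $(\mathcal C_s)$ admissible, and $\mathcal C$ has diameter at most one, so the claim follows.
\end{proof}

\subsection{The end of the chain}

Let $\pi h$ be a nearest point to $h$ in $S$. The \emph{cells} $\pi^{-1}(g)$, $g\in S$, have diameter at most $2r$. Set
\[ \lambda=2\log(4/\eps)\qquad\text{and}\qquad u=16L\lambda^{1/\alpha}r+\eps. \]
By the choice of $r$ we have $u\lesssim\eps$.

\begin{lemma}\label{lem:end}
We have
\[ \E\max_{h\in\cH}\big|\{i:|h-\pi h|(X_i)\geq u\}\big|\lesssim1+\eps m+\log|S|+\Lambda(T,\eps). \]
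\end{lemma}

\begin{proof}
\emph{Step 1: large values of the links.}
For distinct $f,f'\in\cH$ put
\[ V_i=\left(\frac{|f-f'|(X_i)}{L\,\dd(f,f')}\right)^\alpha,\qquad W(f,f')=\sum_{i=1}^mV_i1_{\{V_i>\lambda\}}. \]
Since $\P(V_i>v)\leq2e^{-v}$, integration gives $\E e^{V_i/2}1_{\{V_i>\lambda\}}\leq4e^{-\lambda/2}=\eps$. Thus $\E e^{W(f,f')/2}\leq(1+\eps)^m\leq e^{\eps m}$.

For each cell $B$ choose an optimal sequence $(B_s)$ for $\gamma_{\Psi_\eps}(B)$, with $B_s=B$ for large $s$. Let $\cH_s$ be the union of $S$ and of all the sets $B_{s'}$ with $s'\leq s$. Then $|\cH_s|\leq|S|2^{2^{s+1}}$. Let $\Xi\geq0$ be the smallest number such that
\[ W(f,f')\leq2^{s+3}+\Xi\qquad\text{for all $s\geq0$ and all distinct }f,f'\in\cH_s. \]
We have
\[ \E e^{\Xi/2}\leq1+|S|^2e^{\eps m}\sum_{s\geq0}(2/e)^{2^{s+2}}\leq2|S|^2e^{\eps m}, \]
so $\E\Xi\lesssim1+\eps m+\log|S|$.

\emph{Step 2: a chain with geometric decay.}
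Fix $h$ in a cell $B$ and let $\delta_s=\dd(h,B_s)$. Set $s_0=0$. As long as $\delta_{s_{j-1}}>0$, let $s_j$ be the first $s>s_{j-1}$ with $\delta_s\leq\delta_{s_{j-1}}/2$. Let $f_{-1}=\pi h$, and let $f_j$ be a nearest point to $h$ in $B_{s_j}$. This chain ends at $h$, and $f_{j-1},f_j\in\cH_{s_j}$. The lengths $d_j=\dd(f_{j-1},f_j)$ satisfy $d_0\leq2r$ and $d_j\leq2\delta_{s_{j-1}}$ for $j\geq1$. Hence
\begin{equation}\label{eq:links}
d_j\leq2^{3-j}r\quad(j\geq0)\qquad\text{and}\qquad d_j\leq4\delta_{s_j-1}\quad(j\geq1),
\end{equation}
where the second bound uses the minimality of $s_j$.

By Step 1 there are vectors $b_j\in\R_+^m$ with
\[ |f_j-f_{j-1}|(X_i)\leq L\lambda^{1/\alpha}d_j+\eps b_{j,i}\qquad\text{and}\qquad\|b_j\|_\alpha\leq\frac{Ld_j}\eps\left(2^{s_j+3}+\Xi\right)^{1/\alpha}. \]
Since $\sum_jd_j\leq16r$, the inequality $|h-\pi h|(X_i)\geq u$ forces $\sum_jb_{j,i}\geq1$.

\emph{Step 3: counting.}
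We claim that
\[ \Big|\Big\{i:\sum_jb_{j,i}\geq1\Big\}\Big|\leq\Big(\sum_j\theta(\|b_j\|_\alpha)\Big)^{\bar\alpha}. \]
For $\alpha\geq1$ this follows from the triangle inequality for $\|\cdot\|_\alpha$. For $\alpha<1$ the left side is at most $\sum_j\sum_i\min\{1,b_{j,i}\}$. The inner sum is bounded by $\|b_j\|_\alpha^\alpha$ and also by $\|b_j\|_1\leq\|b_j\|_\alpha$, which proves the claim.

Finally, the concavity of $\theta$, together with \eqref{eq:Psi}, \eqref{eq:links} and $r\leq\eps$, gives
\[ \sum_j\theta(\|b_j\|_\alpha)\lesssim\sum_j\Psi_\eps(2^{s_j},d_j)+\sum_j\Psi_\eps(\Xi,d_j)\lesssim1+\gamma_{\Psi_\eps}(B)+\Xi^{1/\bar\alpha}. \]
So for every $h$ there are $\lesssim1+\Lambda(T,\eps)+\Xi$ indices with $|h-\pi h|(X_i)\geq u$.
\end{proof}

\subsection{Combining the estimates}

\begin{proposition}\label{prop:upper}
In both cases, for $\eps\in(0,1]$ and a maximal $r_\eps$-separated set $S\subset\cH$,
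\[ \E Z_m(\cH)\lesssim\eps+\frac{1+\Gamma_\kappa(S)}{\sqrt m}+\frac{\log(e|S|/\eps)+\Lambda(T,\eps)}m. \]
\end{proposition}

\begin{proof}
We may assume that $\eps\leq\frac12$. By \cite[Lemma 3.1]{BM}, if $g$ has a density bounded by $D$, then for every $h$ and $u>0$,
\begin{equation}\label{eq:perturbation}
\|F_{m,h}-F_h\|_{L_\infty}\leq\|F_{m,g}-F_g\|_{L_\infty}+[\P+\P_m](|h-g|\geq u)+2Du.
\end{equation}
Apply this with $g=\pi h$ and the value of $u$ chosen above. By \eqref{eq:tail}, $\P(|h-\pi h|\geq u)\leq2e^{-\lambda}\leq\eps$. Lemmas \ref{lem:net} and \ref{lem:end} bound the random terms.
\end{proof}

In the next two proofs we bound $\E Z_m$ uniformly over finite subclasses. This suffices by monotone convergence and Lemma \ref{lem:concentration}. Note that $\log(e/\eps)\leq1/\eps\leq\eps m$ when $\eps\geq m^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:alpha}(a)]
Let $\eps\in[m^{-1/2},1]$ satisfy \eqref{eq:conditions}. Both conditions pass to subsets of $T$. By Lemma \ref{lem:separated} and \eqref{eq:rho}, $\log|S|\lesssim\eps m$. Proposition \ref{prop:upper} with $\kappa=1/\alpha$ now gives $\E Z_m\lesssim\eps$. If there is no such $\eps$, use $Z_m\leq1$.
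\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}(a)]
Let $\eps=\sqrt{\Delta_0}$, which we may assume to be at most $1$, and let $k=\eps m$. Since $\ell(r_\eps)\lesssim\log(em/\gamma)$ and $1/\alpha\leq1+\kappa$, Lemma \ref{lem:separated} gives
\[ \Gamma_\kappa^2(S)\lesssim\eps^2m\qquad\text{and}\qquad\log|S|\lesssim1+\frac{\gamma\,\ell^{1/\alpha}(\eps)}\eps\lesssim k. \]
Let $B$ be a finite subclass of diameter at most $2r_\eps$. Take an optimal sequence for $\gamma_1(B)$ and split the sum defining $\gamma_\alpha(B)$ at $2^s=k$. As $\gamma\leq\eps k$,
\[ \gamma_\alpha(B)\lesssim k^{1/\alpha}r_\eps+k^{1/\alpha-1}\gamma\lesssim\eps k^{1/\alpha}. \]
Hence $\Lambda(\cH,\eps)\lesssim k$, and Proposition \ref{prop:upper} gives $\E Z_m\lesssim\eps$.
\end{proof}

The following lemma reduces Theorem \ref{thm:main} to Theorem \ref{thm:alpha}.

\begin{lemma}\label{lem:equivalent}
If $\alpha=1$, then $\eps_m^2(T)\sim\min\{1,\Delta_m(T)\}$.
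\end{lemma}

\begin{proof}
The function $\eps\mapsto\Gamma_1(T,r_\eps)$ is nonincreasing, and $\Lambda(T,\eps)\leq2\gamma_1(T)/\eps$. Thus $\eps_m^2(T)\leq2\Delta_m(T)$. For the converse, let $\eps\in[m^{-1/2},1]$ satisfy \eqref{eq:conditions}. It is enough to prove that $\gamma_1(T)\lesssim\eps^2m$.

First let $T$ be finite, with net $S$ and cells $B$ as above. Then $\gamma_1(B)\leq\eps^2m$ for every cell. By Lemma \ref{lem:separated}, $\gamma_1(S)\leq\eps^2m$, and the first $k\geq0$ with $2^{2^k}\geq|S|$ satisfies $2^k\lesssim\eps m$. Using optimal sequences for $S$ and for the cells, set $T_s=S_s$ for $s\leq k$ and $T_s=\bigcup_BB_{s-1}$ for $s>k$. This sequence is admissible, so
\[ \gamma_1(T)\leq\gamma_1(S)+2^{k+1}r_\eps+2\max_B\gamma_1(B)\lesssim\eps^2m. \]

A general $T$ is totally bounded, because $\gamma_1$ is bounded on its finite subsets. Exhaust $T$ by finite sets. Along a subsequence, their optimal admissible sequences converge term by term in the closure of $T$. Replace each point of the $s$-th limit set by a point of $T$ within distance $4^{-s}$. Fatou's lemma gives $\gamma_1(T)\lesssim\eps^2m+1\lesssim\eps^2m$.
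\end{proof}

\section{On the optimality}\label{sec:lower}

\subsection{Signs and trees}

Call a random process $(f_t)_{t\in T}$ \emph{regular} if each $f_t$ is symmetric with density $\lesssim1$ and, for all $p\geq1$,
\[ \|f_t\|_{L_p}\lesssim p^{1/\alpha},\qquad\|f_t-f_{t'}\|_{L_p}\lesssim p^{1/\alpha}\dd(t,t'). \]
Put $\Sigma_m(f)=\E\sup_t\sum_{i=1}^m\sgn f_t^{(i)}$. Signs are relevant because a symmetric $h$ with a density satisfies, almost surely,
\begin{equation}\label{eq:sign}
F_h(0)-F_{m,h}(0)=\frac1{2m}\sum_{i=1}^m\sgn h(X_i).
\end{equation}
We use two standard facts. First, the moment bounds $\|g\|_{L_p}\lesssim p^{1/\alpha}\|g\|_{L_2}$, $p\geq1$, imply \eqref{eq:tail} with $L\lesssim1$. Second, if $\xi_1,\dots,\xi_M$ are independent and each is a sum of $K$ independent random signs, the lower bound on binomial tails gives
\begin{equation}\label{eq:walks}
\E\max_{k\leq M}\xi_k\gtrsim\min\left\{\sqrt{K\log M},K\right\}.
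\end{equation}

\begin{lemma}\label{lem:copy}
If $f$ is regular, there is a copy $\cH$ of $T$ that satisfies Assumption \ref{ass} with $L,D\lesssim1$, and $\E Z_m(\cH)\geq\Sigma_m(f)/(4m)$.
\end{lemma}

\begin{proof}
Choose $a\sim1$ with $a\|f_t\|_{L_2}\leq\frac12$ and $a\|f_t-f_{t'}\|_{L_2}\leq\dd(t,t')$. The numbers $b_t=(1-a^2\|f_t\|_{L_2}^2)^{1/2}$ then satisfy $|b_t-b_{t'}|\leq\dd(t,t')$. Let $(G_t)$ be a centred gaussian process with covariance $\inr{t,t'}$, let $g$ be standard gaussian, and let $\chi$ be uniform on $\{0,1\}$. Take these and $f$ independent, let $X$ consist of all of them, and set
\[ h_t=\chi\,af_t+(1-\chi)(G_t+b_tg). \]
Each $h_t$ is symmetric, has variance one, and has density $\lesssim1$. Also
\[ \tfrac12\dd^2(t,t')\leq\|h_t-h_{t'}\|_{L_2}^2\leq\tfrac32\dd^2(t,t'). \]
The required moment bounds hold because $\alpha\leq2$. Finally $\E(\sgn h_t\mid f)=\frac12\sgn f_t$, so the last claim follows from \eqref{eq:sign} and Jensen's inequality.
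\end{proof}

\begin{definition}
Let $B\subset T$ be finite, let $R_0>0$, and put $R_j=400^{-j}R_0$. A \emph{tree in $B$ with initial scale $R_0$} is an infinite rooted tree whose vertices $v$ have labels $x_v\in B$. A vertex $v$ of depth $|v|=j$ has $M_v\geq1$ children. Their labels lie within distance $R_j$ of $x_v$, and the labels of any two of them are at distance at least $10R_{j+1}$. The \emph{$\Phi$-value} of the tree is
\[ \min_{\text{branches}}\ \sum_{v\text{ on the branch}}\Phi(\log M_v,R_{|v|}). \]
\end{definition}

As $B$ is finite, there are finitely many branches. The labels along a branch are eventually equal to one point, its \emph{endpoint}. The next lemma is a variant of Talagrand's construction of trees and is proved in the appendix.

\begin{lemma}\label{lem:tree}
Let $\Phi$ be nondecreasing in its first variable and satisfy \eqref{eq:Phi}. If $B$ is finite and has diameter at most $\delta$, there is a tree in $B$ with $R_0\in\{\delta,\delta/20\}$ whose $\Phi$-value $V$ satisfies $\gamma_\Phi(B)\lesssim V+\Phi(1,\delta)$.
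\end{lemma}

Given a tree, define on $T$ the functions
\[ \phi_v(t)=\min\left\{1,\left(3-\frac{\dd(t,x_v)}{R_{|v|}}\right)_+\right\}. \]
The labels of all descendants of $v$ lie within $1.01R_{|v|}$ of $x_v$. Hence distinct vertices of depth $j$ have labels at distance at least $7R_j$, and their functions $\phi_v$ have disjoint supports. At the endpoint of a branch, $\phi_v$ equals $1$ if $v$ is on the branch and $0$ otherwise. Moreover,
\begin{equation}\label{eq:bumps}
\sum_vR_{|v|}\,|\phi_v(t)-\phi_v(t')|\leq5\,\dd(t,t').
\end{equation}
Indeed, if $\phi_w(t)>0$, then $\phi_v(t)=1$ for the parent $v$ of $w$. So for each $t$ at most one of the numbers $\phi_v(t)$ lies in $(0,1)$. The two exceptional vertices for $t$ and $t'$ contribute at most $2\dd(t,t')$. Every other nonzero term has $|\phi_v(t)-\phi_v(t')|=1$, which forces $R_{|v|}\leq\dd(t,t')$. There are at most two such terms at each depth, and \eqref{eq:bumps} follows.

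\subsection{Proof of Theorem \ref{thm:alpha}(b)}

In the next two lemmas, $\eps\leq1$ and $\eps\sqrt m\geq K_0$, where $K_0=K_0(\alpha)$ is sufficiently large. In particular $\eps m\geq K_0$.

\begin{lemma}\label{lem:global}
If $\Gamma_{1/\alpha}(T,r_\eps)>\eps\sqrt m$, there is a regular process with $\Sigma_m(f)\gtrsim\eps m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tree} with $\delta=2$, some finite $r_\eps$-separated subset of $T$ contains a tree with $R_0\sim1$ such that, on every branch,
\begin{equation}\label{eq:global}
\sum_v\sqrt{\rho_{1/\alpha}(R_{|v|})\log M_v}\gtrsim\eps\sqrt m.
\end{equation}
Let $E$ be its set of endpoints. Let $(p_j)_{j\geq0}$ be the probability distribution proportional to $400^{-j}(1+j)^{1/\alpha}$. Then $p_j\sim p_{j+1}\sim\rho_{1/\alpha}(R_j)$ and $p_{j+i}\lesssim20^{-i}p_j$.

Take independent variables: $N$ with law $(p_j)$, $U$ uniform on $[1,2]$, $W$ uniform on $[-1,1]$, and random signs $\sigma_v$. Define
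\[ f_t=p_N\Big(U\sum_{|v|=N}\sigma_v\phi_v(t)+W\,\frac{\dd(t,E)}{R_N}\Big). \]

\emph{Regularity.}
Each $f_t$ is symmetric and $|f_t|\lesssim(1+N)^{1/\alpha}$. By \eqref{eq:bumps}, $|f_t-f_{t'}|\lesssim(1+N)^{1/\alpha}\dd(t,t')$. Since $N$ has an exponential tail, the moment bounds follow.

To bound the density, put $a=\dd(t,E)$ and condition on $N=j$. If $R_j\geq2a$, then $\phi_v(t)=1$ for one vertex of depth $j$. In that case the conditional density is at most $1/p_j$ and is supported in $\{p_j/2\leq|x|\leq3p_j\}$. These sets have bounded overlap, so such $j$ contribute $\lesssim1$ to the density of $f_t$. If $R_j<2a$, the term with $W$ bounds the conditional density by $R_j/(2ap_j)$. Such $j$ contribute at most $\sum_{R_j<2a}R_j/(2a)\leq2$.

\emph{Deviation.}
Condition on $N^{(1)},\dots,N^{(m)}$, and let $K_j$ be the number of them equal to $j$. The variables $\xi_v=\sum_{i:N^{(i)}=|v|}\sigma_v^{(i)}$ are independent and centred. At the endpoint $t$ of a branch, $\sum_i\sgn f_t^{(i)}$ is the sum of $\xi_v$ along that branch. Start at the root and always move to a child with the largest $\xi_w$. Applying \eqref{eq:walks} at each step gives
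\begin{equation}\label{eq:greedy}
\Sigma_m(f)\gtrsim\E\min_{\text{branches}}\sum_v\min\left\{\sqrt{K_{|v|+1}\log M_v},K_{|v|+1}\right\}.
\end{equation}

If $M_v\geq2$, separation forces $2R_{|v|}\geq r_\eps$, and so $p_{|v|+1}\geq c_1\eps$ by \eqref{eq:rho}. Consider the event that $K_j\geq mp_j/2$ for all $j$ with $p_j\geq c_1\eps$. By Chebyshev's inequality, it fails with probability at most
\[ \sum_{j:\,p_j\geq c_1\eps}\frac4{mp_j}\lesssim\frac1{\eps m}, \]
which is below $1/2$ for large $K_0$. On this event, fix a branch. If the second entry of the inner minimum in \eqref{eq:greedy} is the smaller one at some vertex with $M_v\geq2$, that term alone is $\gtrsim\eps m$. Otherwise the sum is $\gtrsim\eps m$ by \eqref{eq:global}.
\end{proof}

\begin{lemma}\label{lem:local}
If $\Lambda(T,\eps)>\eps m$, there is a regular process with $\Sigma_m(f)\gtrsim\eps m$.
\end{lemma}

\begin{proof}
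By Lemma \ref{lem:tree} with $\delta=2\eps$, there is a tree with $R_0\leq2\eps$ and $\Psi_\eps$-value $\gtrsim(\eps m)^{1/\bar\alpha}$. Let $k=c_0\eps m$, where $c_0\in(0,1)$ is chosen below. Call $v$ \emph{heavy} if $M_v\geq e^{8k}$ and $M_v>M_{v'}$ for every strict ancestor $v'$ of $v$.

By \eqref{eq:Psi}, vertices with $M_v<e^{8k}$ contribute $\lesssim k^{1/\bar\alpha}$ to the sum along a branch. Any other vertex is heavy or has a heavy ancestor with at least as many children. By the geometric decay in \eqref{eq:Phi}, these vertices together contribute at most a constant times what the heavy ones do. Put
\[ y_v=\left(\tfrac14\log M_v\right)^{1/\alpha}\frac{R_{|v|+1}}\eps, \]
so that $\theta(y_v)\gtrsim\Psi_\eps(\log M_v,R_{|v|})$. For a small enough $c_0=c_0(\alpha)$, every branch therefore satisfies
\begin{equation}\label{eq:budget}
\sum_{v\text{ heavy}}\theta(y_v)>8k^{1/\bar\alpha}.
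\end{equation}
Taking $K_0$ large, we may assume that $k\geq400$.

Let $U$ be uniform on $[-1,1]$, and let $\eta_w$ be symmetric with $\P(|\eta_w|>x)=\exp(-x^\alpha)$, all independent. Define
\[ f_t=U+\sum_wR_{|w|}\phi_w(t)\eta_w, \]
where $w$ runs over the children of heavy vertices. By \eqref{eq:bumps} this process is regular.

Let $I=\{i:|U^{(i)}|<c_0\eps\}$, a binomial set of mean size $k$, and suppose that $|I|\leq2k$. We walk down the tree, aiming to make $f_t^{(i)}$ positive for all $i\in I$.

\emph{Choice of targets.}
At each heavy vertex $v$ that is visited we choose $z_v\in\R_+^I$ with $\|z_v\|_\alpha\leq y_v$, in such a way that $\sum_vz_{v,i}\geq1$ for all $i\in I$, whichever branch is followed. If $\alpha\geq1$, take $z_{v,i}=y_v(2k)^{-1/\alpha}$ and use \eqref{eq:budget}.

If $\alpha<1$, call an index unfinished while it has received less than $1$ in total. When $y_v\leq1$, give $y_v$ to one unfinished index, if there is one. When $y_v>1$, give $1$ to each of $\lfloor y_v^\alpha\rfloor$ unfinished indices, or to all of them if fewer remain. No index receives more than $2$ in total. If some index stayed unfinished, each step would distribute at least $\theta(y_v)/2$. Then $\sum_v\theta(y_v)\leq4|I|\leq8k$, contrary to \eqref{eq:budget}.

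\emph{Choice of children.}
At a heavy vertex $v$, move to the first child $w$ with $R_{|w|}\eta_w^{(i)}\geq\eps z_{v,i}$ for all $i\in I$. Given the past, the children have this property independently, each with probability at least $2^{-|I|}M_v^{-1/4}\geq M_v^{-1/2}$. So the search fails with probability at most $\exp(-\sqrt{M_v})$. At other vertices, after a failure, or if $|I|>2k$, move to the first child.

The numbers $M_v$ at the heavy vertices of a branch are distinct. Given $I$, the probability of any failure is thus at most $\sum_{M\geq e^{8k}}e^{-\sqrt M}\leq0.1$.

Let $\hat t$ be the endpoint reached, and let $\Omega$ be the event that $|I|\leq2k$ and no search fails. On $\Omega$ we have $f_{\hat t}^{(i)}\geq\eps-c_0\eps>0$ for all $i\in I$. The point $\hat t$ depends only on $I$ and on the observations indexed by $I$. Conditionally on these, $f_{\hat t}^{(i)}$ is symmetric for $i\notin I$. Since $\E|I|1_{\{|I|>2k\}}\leq2\E\big||I|-k\big|\leq2\sqrt k\leq k/10$, we obtain
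\[ \Sigma_m(f)\geq2\,\E|I|1_\Omega-k\geq(2\cdot0.9^2-1)k\gtrsim\eps m.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}(b)]
If $\eps_m(T)\geq2K_0/\sqrt m$, then $\eps=\eps_m(T)/2$ violates one of the conditions in \eqref{eq:conditions}. Apply Lemma \ref{lem:global} or Lemma \ref{lem:local}, followed by Lemmas \ref{lem:copy} and \ref{lem:concentration}. Otherwise, apply Lemma \ref{lem:copy} to $f_t=U$, with $U$ uniform on $[-1,1]$, and use the bound $Z_m\gtrsim m^{-1/2}$ of Lemma \ref{lem:concentration}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}(b)}

One construction serves both values of $\kappa$. Let $\lambda=\log(em/\gamma)$, which is large if $c_2$ is. Set $u=e^{-\lambda/10}$, $N=\lfloor\lambda/100\rfloor$ and, for $1\leq j\leq N$,
\[ w_j=10^{-j}u,\qquad\delta_j=\frac{w_j}{\lambda^\kappa},\qquad n_j=\frac{c_0\gamma}{N\delta_j},\qquad M_j=\lceil e^{n_j}\rceil, \]
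where $c_0$ is a small constant. Since $e^{-\lambda/8}\leq w_j\leq e^{-\lambda/10}$, for large $\lambda$ we have $1\leq n_j\leq mw_j$ and $mw_j\geq32$.

\vspace{0.5em}\noindent
\emph{Step 1: the vector and the set.}
Let $U$ be uniform on $[-1,1]$. For $j\leq N$ and $k\leq M_j$, let $\zeta_{j,k}$ be uniform on $[-1,-\frac12]\cup[\frac12,1]$, with all these variables independent. Put $Q=\lambda^\kappa$ if $|U|\leq u$, and $Q=1$ otherwise. Then
\begin{equation}\label{eq:Q}
1\leq\|Q\|_{L_p}\leq1+\lambda^\kappa e^{-\lambda/(10p)}\lesssim p^\kappa.
\end{equation}
Hence there is $b\sim1$ for which $X=\sqrt3\,\big(U,(bQ\zeta_{j,k})_{j,k}\big)$ is isotropic.

For $\mathbf k=(k_1,\dots,k_N)$, let $x_{\mathbf k}$ be the normalization of $e_0+b^{-1}\sum_j\delta_je_{j,k_j}$, and let $A$ be the set of all $x_{\mathbf k}$. The normalizing factor is $\sim1$ and does not depend on $\mathbf k$. If $\mathbf k$ and $\mathbf k'$ first differ at position $j$, then
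\[ \|x_{\mathbf k}-x_{\mathbf k'}\|_2\sim\|x_{\mathbf k}-x_{\mathbf k'}\|_1\sim\delta_j. \]
Let $A_s$ contain one point for each value of $(k_1,\dots,k_j)$, where $j\geq0$ is maximal with $M_1\cdots M_j\leq2^{2^s}$. As $n_j$ grows geometrically,
\[ \gamma_1(A)\lesssim\sum_j\delta_j\log(M_1\cdots M_j)\lesssim\sum_j\delta_jn_j=c_0\gamma. \]
Thus $\gamma_1(A)\leq\gamma$ for a suitable $c_0$.

\vspace{0.5em}\noindent
\emph{Step 2: tails and densities.}
Write $x=(x_0,y)$. The coordinates of $\zeta$ are bounded, centred and independent, so $\|\inr{\zeta,y}\|_{L_p}\lesssim\min\{\|y\|_1,\sqrt p\|y\|_2\}$. By \eqref{eq:Q},
\[ \|\inr{X,x}\|_{L_p}\lesssim p^\kappa\min\{\|x\|_1,\sqrt p\|x\|_2\}. \]
For $\kappa=1/\alpha$, the first bound gives \eqref{eq:tail} on $A$ and on $A-A$, where $\|x\|_1\sim\|x\|_2$. For $\kappa=1/\alpha-1/2$, the second gives \eqref{eq:tail} for every $x\neq0$.

Now let $\|x\|_2=1$. By \cite{RV}, a linear combination of independent variables with densities bounded by $K$, whose coefficients form a unit vector, has density $\lesssim K$. If $\|y\|_2\geq\frac12$, we apply this conditionally on $U$, using $Q\geq1$. Otherwise $|x_0|\geq\frac12$, and conditionally on $\zeta$ the variable $\inr{X,x}$ is $\sqrt3x_0U$ plus one of two constants. In either case its density is $\lesssim1$.

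\vspace{0.5em}\noindent
\emph{Step 3: the deviation.}
For a fixed $\mathbf k$ consider the walk $Y_j=U+Q\sum_{l\leq j}\delta_l\zeta_{l,k_l}$. The marginal $\inr{X,x_{\mathbf k}}$ is a positive multiple of $Y_N$. Say that the walk is \emph{caught} at step $j$ if $|Y_{j-1}|\leq w_j/4$.

Since $\sum_lw_l\leq u/9$, this can happen only when $|U|\leq u$, and then $Q\delta_l=w_l$. Conditioning on $\zeta$ shows that it has probability $w_j/4$. If the walk is caught at step $j$, then for $l\geq j$ the variable $Y_l$ has the sign of $\zeta_{j,k_j}$, and
\[ |Y_l|\geq\left(\tfrac12-\tfrac14-\tfrac19\right)w_j>\tfrac1{40}w_j. \]
In particular, a walk is caught at most once.

We now choose $k_1,\dots,k_N$ successively from the sample. Given $k_1,\dots,k_{j-1}$, let $I_j$ be the set of observations caught at step $j$. Let $k_j$ be the first $k$ that maximizes $\sum_{i\in I_j}\sgn\zeta_{j,k}^{(i)}$.

Conditionally on the past and on $(\zeta_{j,k}^{(i)})_{i\in I_j,\,k\leq M_j}$, the variables $\zeta_{j,k_j}^{(i)}$ with $i\notin I_j$ are independent and have their original law. Therefore the $m$ walks, each stopped when it is caught, have the same joint law as for a fixed $\mathbf k$. This has two consequences. First, $|I_j|$ is binomial with parameters $m$ and $w_j/4$, so $\P(|I_j|\geq mw_j/8)\geq\frac12$. Second, by symmetry, the observations that are never caught contribute zero to $\E\sum_i\sgn Y_N^{(i)}$.

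By \eqref{eq:walks} and $n_j\leq mw_j$,
\[ \E\sum_{i=1}^m\sgn Y_N^{(i)}=\sum_{j=1}^N\E\max_{k\leq M_j}\sum_{i\in I_j}\sgn\zeta_{j,k}^{(i)}\gtrsim\sum_{j=1}^N\sqrt{mw_jn_j}=\sqrt{c_0N\lambda^\kappa\gamma m}. \]
Since $N\sim\lambda$, \eqref{eq:sign} gives $\E Z_m(\cH_A)\gtrsim\sqrt{\Delta_0}$. Lemma \ref{lem:concentration} completes the proof. \qed

\appendix
\section{The construction of trees}

We prove Lemma \ref{lem:tree} by the greedy partitioning method of \cite{T92}. For the labelled partitions that it produces, see also \cite{BDOS}.

For $x\in B$, let $V(x,R)$ be the largest $\Phi$-value of a tree in $B$ with root label $x$ and initial scale $R$. Suppose that $x_1,\dots,x_i$ lie within distance $R$ of $x$ and are at mutual distance at least $R/40$. Joining their trees shows that
\begin{equation}\label{eq:growth}
V(x,R)\geq\Phi(\log i,R)+\min_{l\leq i}V(x_l,R/400).
\end{equation}

\noindent
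\emph{Step 1: partitions.}
Let $d_j=20^{-j}\delta$. We construct nested partitions $\mathcal A_j$ of $B$ into cells of diameter at most $d_j$, starting from $\mathcal A_0=\{B\}$. To split $A\in\mathcal A_j$, successively choose a maximizer $x_i$ of $V(\cdot,d_{j+2})$ in the part of $A$ not yet removed. Then remove the set $A_i$ of remaining points within distance $d_j/40$ of $x_i$.

For $t\in A_i$ put $i_j(t)=i$. The point $t$ was available when each of $x_1,\dots,x_i$ was chosen, so \eqref{eq:growth} gives
\[ V(t,d_j)\geq\Phi(\log i_j(t),d_j)+V(t,d_{j+2}). \]
Summing over $j$,
\begin{equation}\label{eq:telescope}
\sum_{j\geq0}\Phi(\log i_j(t),d_j)\leq V(t,d_0)+V(t,d_1).
\end{equation}

\noindent
\emph{Step 2: an admissible sequence.}
Put $q_j(t)=\log_2(4i_j^2(t))$ and $n_j(t)=\sum_{l<j}q_l(t)$. The function $n_j$ is constant on the cells of $\mathcal A_j$. Since $\sum_i(4i^2)^{-1}\leq\frac12$, we have $\sum_{A\in\mathcal A_j}2^{-n_j(A)}\leq2^{-j}$. Hence at most $2^{2^s}$ pairs $(j,A)$ satisfy $n_j(A)\leq2^s-1$, and only $(0,B)$ does so when $s=0$. Choosing one point in each of these cells defines an admissible sequence $(B_s)$.

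Fix $t$ and suppress it in $i_j$, $q_j$ and $n_j$. If $n_j\leq2^s-1<n_{j+1}$, then $\dd(t,B_s)\leq d_j$ and $2^s\leq2n_{j+1}$. By \eqref{eq:Phi},
\[ \sum_s\Phi(2^s,\dd(t,B_s))\lesssim\sum_j\Phi(n_{j+1},d_j). \]
Next, $n_{j+1}\leq2\max_{l\leq j}(j-l+1)^2q_l$. Using \eqref{eq:Phi} again,
\[ \sum_j\Phi(n_{j+1},d_j)\lesssim\sum_j\sum_{l\leq j}(j-l+1)^{2b}\,20^{-a(j-l)}\Phi(q_l,d_l)\lesssim\sum_l\Phi(q_l,d_l). \]
Finally, $q_l\leq5\max\{1,\log i_l\}$. By \eqref{eq:Phi} and \eqref{eq:telescope}, the last sum is at most a constant times $\Phi(1,\delta)+V(t,d_0)+V(t,d_1)$. The best tree with initial scale $d_0$ or $d_1$ therefore has the required value. \qed

\end{document}
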